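\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Lc}{L_{\mathrm{c}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[KMS states in arbitrary rank]{Equilibrium states on Toeplitz noncommutative solenoids of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

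\begin{document}

\begin{abstract}
We compute the KMS states of the twisted Toeplitz algebra of an abelian monoid with approximate joins, for an arbitrary $2$-cocycle. This covers direct limits of Toeplitz noncommutative tori of unbounded rank, and many monoids which are not lattice-ordered. The KMS$_\beta$ states are parametrised by the probability measures on the dual of an explicit group $Z_\beta$, and their values are Euler products. In infinite rank $Z_\beta$ can vary with $\beta$, and every increasing family of subgroups of a countable abelian group occurs. For solenoids built from matrices with positive entries our hypothesis is also necessary, and it holds for every dynamics exactly when an associated Choquet simplex has closed extreme boundary.
\end{abstract}

\maketitle

\section{Introduction}

The continuous functions on a solenoid form the group algebra of a direct limit of copies of $\ZZ^d$. Twisting the multiplication by a cocycle leads to the noncommutative solenoids of Latr\'emoli\`ere and Packer \cite{LP}, and replacing some unitary generators by isometries gives Toeplitz extensions with natural dynamics. The equilibrium states of such extensions were first studied by Brownlowe, Hawkins and Sims \cite{BHS}. Afsar, an Huef, Raeburn and Sims then considered direct limits of blocks generated by representations of $\NN^k$ and $\ZZ^d$, with commutation relations given by real matrices $\theta_m$ and connecting maps given by integer matrices $D_m$ and $E_m$. They proved that at every inverse temperature $\beta>0$ the KMS$_\beta$ states correspond to the probability measures on one fixed solenoid, and they gave a product formula for these states \cite[Theorem~2.7]{AHRS}. In their theorem the ranks $k$ and $d$ are fixed, the $D_m$ are diagonal, the relation $D_m\theta_{m+1}E_m=\theta_m$ holds exactly rather than modulo the integers, and the dynamics moves every nonunitary generator.

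Afsar, Laca, Ramagge and Sehnem later treated a single block with an arbitrary cocycle and with vanishing coordinates in the dynamics, leaving the corresponding solenoids for further work \cite{ALRS}. There are also general theories. Afsar, Larsen and Neshveyev describe the gauge-invariant KMS states of a Nica--Toeplitz algebra by a system of inequalities for traces \cite{ALN}. Neshveyev and Stammeier give existence and uniqueness criteria for right LCM monoids \cite{NS}. Both papers obtain explicit classifications when a partition function converges, and \cite{NS} singles out as the remaining problem the case where it diverges and the KMS state is not unique. Results of Christensen \cite{Ch} and of Christensen and Thomsen \cite{CT} show in wide generality that a dual group permutes transitively the extremal KMS states lying over a given ergodic measure or trace. In applications one must still find the measures and compute the group.

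Here we work with the Toeplitz algebra of a submonoid $P$ of an abelian group, of any rank, twisted by any $2$-cocycle. The dynamics comes from an additive map $r:P\to[0,\infty)$. Our one hypothesis is that finite sets have least upper bounds up to an error on which $r$ is small. It is automatic when $P$ is lattice-ordered, and hence whenever the matrices $D_m$ induce homomorphisms between the blocks. Theorem~\ref{main} identifies the KMS$_\beta$ simplex with the probability measures on the dual of a group $Z_\beta$, which is defined by the convergence of an explicit series, and gives the values of all the states. Nothing is assumed about the partition function.

Several new phenomena appear in infinite rank. The groups $Z_\beta$ increase with $\beta$, and among subgroups of a countable group this is the only constraint (Theorem~\ref{phase}). In particular, there is a Toeplitz noncommutative solenoid with $d=1$ whose KMS simplices at distinct temperatures are never isomorphic. The extremal states are of type III except in one explicit situation (Theorem~\ref{types}). It is natural to hope that our description holds for completely arbitrary matrices $D_m$, but this is false. For matrices with positive entries we find a necessary and sufficient condition (Theorem~\ref{bauer}), which always holds when their sizes are bounded. When the hypothesis fails for a system of matrices, our formula still describes a closed face of the KMS simplex (Remark~\ref{face}), but we do not classify the remaining states.

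We set up the algebras and state the main theorem in \S\ref{sec:setup}. The statement uses a completion of the ordered group, modelled on Kakutani's abstract $L$-spaces \cite{Ka} and on the metric completions of Goodearl and Handelman \cite{GH}. In \S\ref{sec:diag} we construct one KMS state and study an arbitrary one on the diagonal subalgebra. We then follow the plan of \cite{AHRS}, deriving a subinvariance relation in \S\ref{sec:subinv} and solving it in \S\ref{sec:solve}. Our relation concerns a single character rather than a measure. Its solutions come from infinite products of independent random variables, an idea familiar from the eigenvalues of nonsingular flows \cite{Os} and from Neshveyev's proof of the Bost--Connes theorem \cite{Ne}. We prove the main theorem in \S\ref{sec:param}. The last two sections treat phase transitions and the necessity of the hypothesis.

\section{Toeplitz noncommutative solenoids and their completions}\label{sec:setup}

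Throughout, $G$ is a discrete abelian group and $P$ is a submonoid with $G=P-P$. We write $g\le h$ when $h-g\in P$. This is only a preorder, since $P$ may contain invertible elements. We fix a normalised $2$-cocycle $\sigma:G\times G\to\T$, and write
\[
\omega_h(g)=\sigma(h,g)\overline{\sigma(g,h)}.
\]
Then $h\mapsto\omega_h$ is a homomorphism of $G$ into $\widehat G$.

For $g\in G$, let $V_g$ be the compression to $\ell^2(P)$ of the unitary $\delta_h\mapsto\sigma(g,h)\delta_{g+h}$ on $\ell^2(G)$. The \emph{twisted Toeplitz algebra} $B=B(P,\sigma)$ is the $C^*$-algebra generated by the isometries $V_p$ for $p\in P$. It contains every $V_g$, because $V_{p-q}$ is a scalar multiple of $V_q^*V_p$. The operator $Q_g:=V_gV_g^*$ is the projection onto $\ell^2(P\cap(g+P))$, and direct calculation gives
\begin{equation}\label{rel}
V_gV_h=\sigma(g,h)Q_gV_{g+h},\qquad V_gQ_h=Q_{g+h}V_g,\qquad V_g^*=\overline{\sigma(g,-g)}V_{-g}.
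\end{equation}
For finite $F\subset G$ we put $Q_F=\prod_{g\in F}Q_g$. Then $B=\clsp\{Q_FV_g\}$, and we call $B_0=\clsp\{Q_F\}$ the \emph{diagonal}. Conjugation by multiplication operators gives a \emph{gauge action} $\gamma$ of $\widehat G$ with $\gamma_\chi(V_g)=\chi(g)V_g$. A homomorphism $r:G\to\RR$ therefore gives a dynamics $\alpha$ with $\alpha_t(V_g)=e^{itr(g)}V_g$.

The KMS$_\beta$ condition depends only on $\beta r$, and it forces $Q_p$ to have expectation $e^{-\beta r(p)}$ for $p\in P$. So we lose nothing by assuming from now on that $r(P)\subset[0,\infty)$ and $\beta>0$. Traces correspond to $r=0$.

We write $F^\uparrow=\bigcap_{g\in F}(g+P)$ for the set of upper bounds of $F$. We say that $P$ has \emph{approximate joins for $r$} if for every nonempty finite $F\subset G$ and $\epsilon>0$ there are $u,v\in G$ such that
\begin{equation}\label{AJ}
u+P\subset F^\uparrow\subset v+P\qquad\text{and}\qquad r(u-v)<\epsilon.
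\end{equation}
If we can always take $u=v$, then $P$ is \emph{lattice-ordered}, and has approximate joins for every $r$.

\begin{example}\label{limits}
Take $P_m=\NN^{k_m}\times\ZZ^{d_m}$ inside $G_m=\ZZ^{k_m}\times\ZZ^{d_m}$, and matrices $D_m\in M_{k_{m+1},k_m}(\NN)$ and $E_m\in M_{d_{m+1},d_m}(\ZZ)$. Suppose that cocycles $\sigma_m$ on $G_m$ and functionals $(p,n)\mapsto p^Tr^m$, with $r^m\in[0,\infty)^{k_m}$, are compatible with the maps $D_m\times E_m$. Passing to direct limits gives data $(G,P,\sigma,r)$, and we call $B(P,\sigma)$ a \emph{Toeplitz noncommutative solenoid}. The cocycles used in \cite{AHRS} are
\[
\sigma_m\big((p,n),(p',n')\big)=e^{2\pi i\,p'^T\theta_mn}.
\]
They are compatible precisely when $D_m^T\theta_{m+1}E_m-\theta_m$ has integer entries.
\end{example}

\begin{remark}\label{universal}
When $P$ is lattice-ordered, $B(P,\sigma)$ is universal for isometries $v_p$ such that $v_pv_q=\sigma(p,q)v_{p+q}$, and $v_pv_p^*v_qv_q^*=v_uv_u^*$ whenever $\{p,q\}^\uparrow=u+P$. The argument is standard \cite{Ni,LR}. The universal algebra is spanned by the $v_pv_q^*$, so the fixed-point algebra of its gauge action is spanned by the $v_pv_p^*$. The indicator functions of the distinct sets $p+P$ are linearly independent. Hence the equivariant surjection onto $B(P,\sigma)$ is injective on the fixed-point algebra, and therefore injective.

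In Example~\ref{limits}, it follows that $D_m\times E_m$ induces a homomorphism between the blocks $B(P_m,\sigma_m)$ exactly when $D_m$ preserves joins, that is, when each row of $D_m$ has at most one nonzero entry. If this holds for all $m$, then $P$ is lattice-ordered and $B(P,\sigma)=\varinjlim B(P_m,\sigma_m)$. In particular, our class contains the algebras of \cite{AHRS}.
\end{remark}

Next we complete $G$. We define a seminorm and a subgroup by
\[
\|g\|=\inf\{r(p)+r(q):p,q\in P,\ g=p-q\},\qquad G_0=\{g:\|g\|=0\}.
\]
Let $L$ be the completion of $G/G_0$, write $[g]$ for the image of $g$ in $L$, and let $L_+$ be the closure of $[P]$. Since $|r(g)|\le\|g\|$, with equality on $P$, the map $r$ extends continuously to $L$ and agrees with the norm on $L_+$. Thus $L_+$ defines a partial order on $L$.

\begin{lemma}\label{lattice}
Suppose that $P$ has approximate joins for $r$. Then $L$ is a lattice-ordered group and $\|x\|=r(|x|)$ for $x\in L$. If $u_n,v_n$ satisfy \eqref{AJ} with $\epsilon=1/n$, then $[u_n]$ and $[v_n]$ converge to $\bigvee_{g\in F}[g]$.
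\end{lemma}

\begin{proof}
We have $u_n\ge v_m$ for all $m,n$, so
\[
\|u_n-v_m\|\le r(u_n-v_m)+r(u_m-v_n)<1/n+1/m.
\]
Hence $[u_n]$ and $[v_n]$ have a common limit $s$, which is an upper bound for $[F]$. Let $x$ be another upper bound, and choose $w\in G$ with $\|[w]-x\|<\epsilon$. For $g\in F$ there is $p_g\in P$ with $\|w-g-p_g\|<\epsilon$, and hence $b_g\in P$ with $w+b_g\ge g$ and $r(b_g)<\epsilon$. Then $w+\sum_gb_g$ belongs to $F^\uparrow$, and its image is within $(|F|+1)\epsilon$ of $x$. So $x$ lies in the closure of $[F^\uparrow]$. This gives $x\ge[v_n]$ for all $n$, and so $x\ge s$. Thus $s=\bigvee_{g\in F}[g]$.

If $x\in L$ and $\|x\|<\epsilon$, then $x=\sum_n[g_n]$ with $\sum_n\|g_n\|<\epsilon$. Decomposing each $g_n$ shows that
\begin{equation}\label{decomp}
x=a-b\quad\text{for some $a,b\in L_+$ with $r(a)+r(b)<\epsilon$.}
\end{equation}
Now take any $x\in L$, and $y_n\in[G]$ converging to $x$. By \eqref{decomp} there are $a_n,b_n\to0$ in $L_+$ with $x-b_n\le y_n\le x+a_n$. The elements $y_n^+=y_n\vee0$ exist by the first paragraph, and
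\[
-(a_m+b_n)\le y_n^+-y_m^+\le a_n+b_m.
\]
So they converge to an upper bound $z$ of $\{0,x\}$. Any other upper bound $w$ satisfies $w+a_n\ge y_n^+$, and hence $w\ge z$. Thus $x\vee0$ exists for all $x$, and $L$ is a lattice. Finally, $\|x\|\le r(x^+)+r(x^-)$. Equality follows because \eqref{decomp} forces $a\ge x^+$ and $b\ge x^-$.
\end{proof}

Until the end of \S\ref{sec:phase} we assume that $P$ has approximate joins for $r$, except in Proposition~\ref{exist} and Remark~\ref{face}. The lattice operations of $L$ are continuous, because $|x\vee z-y\vee z|\le|x-y|$. For finite $F\subset G$ we write
\[
s_F=0\vee\bigvee_{g\in F}[g]\in L_+.
\]

Elements $x,y\in L$ are \emph{disjoint} if $|x|\wedge|y|=0$. For $A\subset L$, the set $A^\perp$ of elements disjoint from all of $A$ is a closed subgroup, called a \emph{band}. An increasing net on which $r$ is bounded is Cauchy, so every nonempty subset of $L$ which is bounded above has a supremum. Riesz's theorem on such groups says that $L=A^\perp\oplus A^{\perp\perp}$, with the coordinatewise order \cite[Chapter~XIII]{Bi}. We call the minimal nonzero bands \emph{atoms}, list them as $\{H_j:j\in J\}$, and call $\Lc=(\bigcup_jH_j)^\perp$ the \emph{diffuse part}. Let $\pi_j$ be the projection onto $H_j$.

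\begin{lemma}\label{atoms}
\begin{enumerate}
\item[(a)] The map $r$ is an isometric order isomorphism of $H_j$ onto either $\RR$ or $a_j\ZZ$ with $a_j>0$. In the first case we put $a_j=0$.
\item[(b)] For $x\in L$, the series $\sum_j\pi_j(x)$ converges and $x-\sum_j\pi_j(x)\in\Lc$.
\item[(c)] For $\epsilon>0$, every positive element of $\Lc$ is a finite sum of pairwise disjoint positive elements of $\Lc$ of norm at most $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in H_j$ and $x^+\ne0$, then $\{x^+\}^{\perp\perp}=H_j$ by minimality, and so $x^-=0$. Thus $H_j$ is totally ordered and $\|x\|=|r(x)|$ on $H_j$. Since $H_j$ is complete, $r(H_j)$ is a nonzero closed subgroup of $\RR$. This proves (a).

Distinct atoms have zero intersection and so are disjoint. Hence for $x\ge0$ the finite sums of the $\pi_j(x)$ increase and are bounded by $x$. They converge, and the remainder is annihilated by every $\pi_j$. This proves (b).

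For (c), take $0\ne x\in\Lc\cap L_+$, and call $y$ a \emph{piece} of $x$ if $y\wedge(x-y)=0$. The band $\{x\}^{\perp\perp}\subset\Lc$ is not minimal, so it properly contains a nonzero band $A$. The components of $x$ in $A$ and $A^\perp$ are then both nonzero. Repeating this splitting shows that $x$ has nonzero pieces of arbitrarily small norm, and so does every nonzero piece of $x$. Take a maximal family of pairwise disjoint nonzero pieces of norm at most $\epsilon$. Its sum converges to a piece of $x$, which equals $x$ by maximality. Now combine all but finitely many terms into one of norm at most $\epsilon$.
\end{proof}

Let $\chi$ be a continuous character of $L$. If $a_j>0$, write $z_j$ for its value on the positive generator of $H_j$. If $a_j=0$, write $\chi|_{H_j}=e^{it_jr}$. We define
\begin{equation}\label{factors}
\begin{aligned}
\Phi_{\beta,j}(\chi)&=\frac{1-e^{-\beta a_j}}{1-z_je^{-\beta a_j}},&\qquad
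\delta_{\beta,j}(\chi)&=\frac{|1-z_j|}{2\sinh(\beta a_j/2)}&\qquad&\text{if $a_j>0$,}\\
\Phi_{\beta,j}(\chi)&=\frac{\beta}{\beta-it_j},&
\delta_{\beta,j}(\chi)&=\frac{|t_j|}{\beta}&&\text{if $a_j=0$.}
\end{aligned}
\end{equation}
The identity
\begin{equation}\label{sinh}
\frac{|1-ze^{-s}|^2}{(1-e^{-s})^2}=1+\frac{|1-z|^2}{4\sinh^2(s/2)}\qquad(z\in\T,\ s>0)
\end{equation}
shows that $|\Phi_{\beta,j}|^{-2}=1+\delta_{\beta,j}^2$ when $a_j>0$, and this also holds when $a_j=0$.

Let $\EE_\beta$ be the set of continuous characters $\chi$ of $L$ such that
\begin{equation}\label{Ebeta}
\chi|_{\Lc}=1\qquad\text{and}\qquad\sum_{j\in J}\delta_{\beta,j}(\chi)^2<\infty.
\end{equation}
Each $\delta_{\beta,j}$ is subadditive, invariant under conjugation and decreasing in $\beta$. So the $\EE_\beta$ form an increasing family of groups. Since $[G]$ is dense in $L$, we can view them as subgroups of $\widehat G$, and we define
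\begin{equation}\label{Zbeta}
Z_\beta=\{h\in G_0:\omega_h\in\EE_\beta\}.
\end{equation}

Two choices are needed to fix phases. First, we choose an ultrafilter $\UU$ on the finite subsets of $J$ which contains all the sets $\{K:K\supset K_0\}$, and put
\[
\Phi_\beta(\chi)=\lim_{K\to\UU}\ \prod_{j\in K}\Phi_{\beta,j}(\chi)\qquad\text{for }\chi\in\EE_\beta.
\]
This number has modulus $\prod_j(1+\delta_{\beta,j}(\chi)^2)^{-1/2}>0$, and it is the ordinary product whenever that converges unconditionally. Second, $\omega_h$ is trivial on $G_0$ for $h\in Z_\beta$. So the twisted group algebra $C^*(Z_\beta,\sigma)$ is commutative, and any of its characters gives a function $c:Z_\beta\to\T$ with $c(h)c(k)=\sigma(h,k)c(h+k)$. We fix such a function, taking $c=1$ if $\sigma$ is trivial on $Z_\beta$.

We write $\Prob(X)$ for the Radon probability measures on a compact space $X$. We can now state our main result, which is proved in \S\ref{sec:param}.

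\begin{thm}\label{main}
Suppose that $P$ has approximate joins for $r$ and that $\beta>0$. For $\mu\in\Prob(\widehat{Z_\beta})$ and $h\in Z_\beta$, put $\widehat\mu(h)=\int\xi(h)\,d\mu(\xi)$. Then there is a KMS$_\beta$ state $\psi_\mu$ of $(B(P,\sigma),\alpha)$ such that
\begin{equation}\label{formula}
\psi_\mu(Q_FV_h)=
\begin{cases}
e^{-\beta r(s_F)}\,\omega_h(s_F)\,c(h)\,\Phi_\beta(\omega_h)\,\widehat\mu(h)&\text{if }h\in Z_\beta,\\
0&\text{if }h\in G\setminus Z_\beta.
\end{cases}
\end{equation}
The map $\mu\mapsto\psi_\mu$ is an affine homeomorphism of $\Prob(\widehat{Z_\beta})$ onto the simplex of KMS$_\beta$ states. The gauge action corresponds to translation of measures. In particular, it is transitive on the extremal KMS$_\beta$ states, and there is a unique KMS$_\beta$ state if and only if $Z_\beta=\{0\}$.
\end{thm}

\begin{remark}
In the setting of \cite{AHRS} we have $G_0=\varinjlim(\ZZ^d,E_m)$ and $L=\RR^k$, so there are $k$ atoms, all isomorphic to $\RR$. Suppose that $h\in G_0$ is represented by $n\in\ZZ^d$ at stage $m$. The exact relation $D_m\theta_{m+1}E_m=\theta_m$ implies that $\omega_h$ is continuous, with $t_j=2\pi(\theta_mn)_j/r^m_j$. Thus $Z_\beta=G_0$, whose dual is the solenoid in \cite{AHRS}. Since $V_pV_hV_p^*=\overline{\omega_h(p)}Q_pV_h$, formula \eqref{formula} gives
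\[
\psi_\mu(V_pV_hV_p^*)=e^{-\beta p^Tr^m}\,\widehat\mu(h)\prod_{j=1}^k\frac{\beta r^m_j}{\beta r^m_j-2\pi i(\theta_mn)_j},
\]
and we recover \cite[Theorem~2.7]{AHRS}. If the relation holds only modulo the integers, then $Z_\beta$ consists of those $h\in G_0$ for which $\omega_h$ extends continuously to $\RR^k$.
\end{remark}

\begin{example}
Take $k_m=2^m$, let $D_m$ repeat each coordinate twice, and put $r^m=2^{-m}(1,\dots,1)^T$. Take $d_m=1$, $E_m=1$ and $\theta_m=\theta r^m$ with $\theta>0$. Then $D_m^T\theta_{m+1}E_m=\theta_m$ exactly. However, $L$ is the group of integer-valued integrable functions on $\{0,1\}^\NN$, which has no atoms. So $\EE_\beta=\{1\}$ and $Z_\beta=\{0\}$. Each block has a circle of extremal KMS$_\beta$ states \cite[Proposition~3.7]{AHRS}, but the limit has only one KMS$_\beta$ state.
\end{example}

\section{Equilibrium states and the diagonal}\label{sec:diag}

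We first construct a gauge-invariant state. We do this without assuming approximate joins, because we need the extra generality in \S\ref{sec:sharp}.

\begin{prop}\label{exist}
Let $\iota$ be a homomorphism of $G$ into a lattice-ordered abelian group $L'$ with $\iota(P)\subset L'_+$. Let $r':L'\to\RR$ be a positive homomorphism with $r'\circ\iota=r$, and put $s'_F=0\vee\bigvee_{g\in F}\iota(g)$. Suppose that for all finite $F,F'\subset G$ with $0\in F$,
\begin{equation}\label{cover}
F^\uparrow\subset\bigcup_{g\in F'}(g+P)\quad\Longrightarrow\quad\iota(g)\le s'_F\text{ for some }g\in F'.
\end{equation}
Then there is a KMS$_\beta$ state $\phi$ of $(B,\alpha)$ such that $\phi(Q_FV_g)=\delta_{g,0}e^{-\beta r'(s'_F)}$. If $P$ has approximate joins for $r$, then the canonical map of $G$ into $L$ satisfies these hypotheses.
\end{prop}

\begin{proof}
Fix a finite set $A\subset G$ containing $0$. The $s'_F$ with $F\subset A$ generate a finite distributive lattice with least element $0$. Let $I$ be its set of join-irreducible elements. For $i\in I$, let $i_*$ be the largest element strictly below $i$, and put $w_i=r'(i-i_*)\ge0$. For $x$ in this lattice, put $I(x)=\{i\in I:i\le x\}$. Distributivity gives $I(x\vee y)=I(x)\cup I(y)$. We claim that
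\[
r'(x)=\sum_{i\in I(x)}w_i.
\]
Indeed, let $i$ be maximal in $I(x)$ and let $y$ be the join of the other elements of $I(x)$. Then $I(y)=I(x)\setminus\{i\}$, $y\vee i=x$ and $y\wedge i=i_*$. So $x-y=i-i_*$, and the claim follows by induction.

Choose a random set $R\subset I$ by including each $i$ independently with probability $e^{-\beta w_i}$, and put $F(R)=\{g\in A:I(\iota(g)^+)\subset R\}$. For $F\subset A$ we have $F\subset F(R)$ if and only if $I(s'_F)\subset R$, and this event has probability $e^{-\beta r'(s'_F)}$. We have $0\in F(R)$, and no $g\in A\setminus F(R)$ satisfies $\iota(g)\le s'_{F(R)}$. So \eqref{cover} gives $p(R)\in P$ such that $\{g\in A:g\le p(R)\}=F(R)$. Averaging the vector states given by the $\delta_{p(R)}$ produces a state of $B_0$ which takes the value $e^{-\beta r'(s'_F)}$ on $Q_F$ for all $F\subset A$. Take a weak* limit point of these states as $A$ increases, and compose it with the expectation $B\to B_0$ obtained by averaging over $\gamma$. This gives a state $\phi$ with the stated values.

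We next check that $\phi(V_pb)=e^{-\beta r(p)}\phi(bV_p)$ for $p\in P$ and $b=Q_FV_g$. Both sides vanish unless $g=-p$, and then we may take $b=Q_FV_p^*$. The identity now holds because $V_pQ_FV_p^*=Q_{(F+p)\cup\{p\}}$ and $s'_{(F+p)\cup\{p\}}=s'_F+\iota(p)$. It extends to all $b\in B$ by continuity. Taking adjoints and products gives the KMS condition on the $*$-algebra generated by the $V_p$, so $\phi$ is a KMS$_\beta$ state.

For the last assertion, take $u_n\in F^\uparrow$ with $[u_n]\to s_F$, as in Lemma~\ref{lattice}. If the inclusion in \eqref{cover} holds, then some $g\in F'$ satisfies $g\le u_n$ for infinitely many $n$. Hence $[g]\le s_F$.
\end{proof}

We now fix an arbitrary KMS$_\beta$ state $\psi$. Let $M$ and $M_0$ be the von Neumann algebras generated by $B$ and $B_0$ in its GNS representation, which we suppress from the notation. The state $\psi$ extends to a faithful normal state of $M$ \cite[\S5.3]{BR}, and for $y\in M$ we have
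\begin{equation}\label{KMS}
\psi(V_gy)=e^{-\beta r(g)}\psi(yV_g),\qquad\psi(fy)=\psi(yf)\quad\text{for }f\in M_0.
\end{equation}
On bounded subsets of $M$ the strong topology is given by the norm $\|y\|_2=\psi(y^*y)^{1/2}$.

\begin{lemma}\label{proj}
There is a strongly continuous family of projections $\{Q(x):x\in L\}$ in $M_0$ such that $Q([g])=Q_g$, $Q(s_F)=Q_F$, $Q(x)=Q(x^+)$, and
\[
Q(x)Q(y)=Q(x\vee y),\quad\psi(Q(x))=e^{-\beta r(x^+)},\quad V_gQ(x)=Q(x+[g])V_g.
\]
\end{lemma}

\begin{proof}
We first compute $\psi(Q_F)$, and may assume that $0\in F$. Take $u,v$ as in \eqref{AJ}, and $p\in P$ with $p+v\in P$. Then $u\in P$, $Q_u\le Q_F$ and $V_pQ_FV_p^*\le Q_{p+v}$. So \eqref{KMS} gives $e^{-\beta r(u)}\le\psi(Q_F)\le e^{-\beta r(v)}$, and Lemma~\ref{lattice} yields
\begin{equation}\label{diagonal}
\psi(Q_F)=e^{-\beta r(s_F)}.
\end{equation}
Since $2(x\vee y)-x-y=|x-y|$, it follows that
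\[
\|Q_F-Q_{F'}\|_2^2=e^{-\beta r(s_F)}+e^{-\beta r(s_{F'})}-2e^{-\beta r(s_F\vee s_{F'})}\le\beta\|s_F-s_{F'}\|.
\]
In particular $\|Q_g-Q_h\|_2^2\le\beta\|g-h\|$, so $[g]\mapsto Q_g$ extends continuously to $L$. Taking $F'=\{h\}$ and letting $[h]\to s_F$ gives $Q(s_F)=Q_F$. The other identities hold on $[G]$ by this formula, \eqref{diagonal} and \eqref{rel}, and they extend to $L$ by continuity.
\end{proof}

The next lemma adapts the telescoping argument in \cite[Lemma~3.5]{AHRS}.

\begin{lemma}\label{vanish}
If $y\in M$ commutes with $M_0$ and $g\notin G_0$, then $\psi(yV_g)=0$.
\end{lemma}

\begin{proof}
Put $x=[g]\ne0$. We have $V_g=V_gQ_{-g}=V_gQ(x^-)$, and $x^-$ is disjoint from $nx^+$ for $n\ge0$. Hence
\[
V_gQ(nx^+)=V_gQ(x^-+nx^+)=Q((n+1)x^+)V_g.
\]
By \eqref{KMS}, the number $\psi(yV_gQ(nx^+))$ is therefore independent of $n$. It equals $\psi(yV_g)$ for $n=0$, and its modulus is at most $\|y\|e^{-n\beta r(x^+)/2}$. This proves the result if $x^+\ne0$. Otherwise $(-x)^+\ne0$, and we use that $\overline{\psi(yV_g)}=\psi(V_g^*y^*)$ is a scalar multiple of $\psi(y^*V_{-g})$.
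\end{proof}

\section{A subinvariance relation for characters}\label{sec:subinv}

We call $y\in M$ an \emph{eigenoperator} with eigenvalue $\chi\in\widehat G$ if $yV_g=\chi(g)V_gy$ for all $g\in G$. Such a $y$ commutes with $M_0$, because $Q_g$ is a multiple of $V_gV_{-g}$. For $p\in P$, \eqref{KMS} gives
\begin{equation}\label{eig}
\psi(Q_py)=e^{-\beta r(p)}\psi(V_p^*yV_p)=e^{-\beta r(p)}\chi(p)\psi(y).
\end{equation}
Since $[P]$ is dense in $L_+$, it follows that if $\psi(y)=0$, then $\psi(Q_Fy)=0$ for all $F$.

The basic examples are the $V_h$ with $h\in G_0$. In $M$ we have $Q_h=Q_{-h}=1$ and $Q_{g+h}=Q_g$, so $V_h$ is unitary and \eqref{rel} gives
\begin{equation}\label{Vh}
V_hV_g=\sigma(h,g)V_{g+h}=\omega_h(g)V_gV_h\qquad\text{for }g\in G.
\end{equation}
Thus $V_h$ has eigenvalue $\omega_h$. To find $\psi$, we need to know which eigenvalues allow a nonzero expectation.

\begin{prop}\label{subinv}
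Suppose that $y$ is an eigenoperator with eigenvalue $\chi$ and that $\psi(y)\ne0$. Then $\chi$ extends to a continuous character of $L$, and
\begin{equation}\label{eigL}
\psi(Q(x)y)=e^{-\beta r(x)}\chi(x)\psi(y)\qquad\text{for }x\in L_+.
\end{equation}
For all pairwise disjoint nonzero $x_1,\dots,x_n\in L_+$ we have the subinvariance relation
\begin{equation}\label{subrel}
\sum_{i=1}^n\frac{|1-\chi(x_i)|^2}{4\sinh^2(\beta r(x_i)/2)}\le\frac{\|y\|^2}{|\psi(y)|^2}.
\end{equation}
\end{prop}

\begin{proof}
The function $x\mapsto e^{\beta r(x)}\psi(Q(x)y)/\psi(y)$ is continuous on $L_+$, and by \eqref{eig} it takes the value $\chi(p)$ at $[p]$. So it is a continuous homomorphism of $L_+$ into $\T$. Since $x\mapsto x^\pm$ are continuous, its extension to $L=L_+-L_+$ is a continuous character. This character extends $\chi$ and satisfies \eqref{eigL}.

Consider the projection $f=\prod_i(1-Q(x_i))$. The join of disjoint positive elements is their sum. So expanding the product and using \eqref{eigL} gives
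\[
\psi(f)=\prod_{i=1}^n\big(1-e^{-\beta r(x_i)}\big),\qquad
\psi(fy)=\psi(y)\prod_{i=1}^n\big(1-\chi(x_i)e^{-\beta r(x_i)}\big).
\]
We also have $|\psi(fy)|=|\psi(fyf)|\le\|y\|\psi(f)$. Now \eqref{sinh} gives
\[
\prod_{i=1}^n\Big(1+\frac{|1-\chi(x_i)|^2}{4\sinh^2(\beta r(x_i)/2)}\Big)\le\frac{\|y\|^2}{|\psi(y)|^2},
\]
which implies \eqref{subrel}.
\end{proof}

\section{Solving the subinvariance relation}\label{sec:solve}

The next theorem shows that the eigenvalues we are looking for are exactly the elements of $\EE_\beta$, whatever the state $\psi$.

\begin{thm}\label{solve}
\begin{enumerate}
\item[(a)] If an eigenoperator $y$ has eigenvalue $\chi$ and $\psi(y)\ne0$, then $\chi\in\EE_\beta$.
\item[(b)] There is a unitary representation $\chi\mapsto f_\chi$ of the discrete group $\EE_\beta$ in $M_0$ such that $f_\chi$ is an eigenoperator with eigenvalue $\chi$ and $\psi(f_\chi)=\Phi_\beta(\chi)$.
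\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{solve}(a)]
Put $C=\|y\|/|\psi(y)|$. Take $0\ne x\in\Lc\cap L_+$ and $0<\epsilon\le1/\beta$. By Lemma~\ref{atoms}(c), $x$ is a sum of pairwise disjoint $x_i>0$ with $r(x_i)\le\epsilon$. We use the Cauchy--Schwarz inequality, \eqref{subrel}, and the estimate $\sinh(s/2)\le s$ on $[0,1]$ to get
\[
|1-\chi(x)|\le\sum_i|1-\chi(x_i)|\le C\Big(\sum_i4\beta^2r(x_i)^2\Big)^{1/2}\le2C\beta\big(\epsilon\,r(x)\big)^{1/2}.
\]
Letting $\epsilon\to0$ shows that $\chi$ is trivial on $\Lc$.

Next take a finite set $K\subset J$, and apply \eqref{subrel} to one positive element $x_j\in H_j$ for each $j\in K$. If $a_j>0$ we take the generator, and if $a_j=0$ we let $x_j\to0$. We obtain $\sum_{j\in K}\delta_{\beta,j}(\chi)^2\le C^2$. Thus $\chi$ satisfies \eqref{Ebeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solve}(b)]
Fix $j\in J$ and write $H_j^+=H_j\cap L_+$. The projections $Q(x)$ for $x\in H_j^+$ decrease continuously from $1$ and tend strongly to $0$. So there is a spectral measure on $H_j^+$, with values in $M_0$, which assigns $Q(x)$ to the half-line $[x,\infty)$. We think of it as a random variable $X_j$, and write $f(X_j)$ for the integral of a bounded Borel function $f$. For finite $K\subset J$ and $x_j\in H_j^+$ we have
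\[
\psi\Big(\prod_{j\in K}Q(x_j)\Big)=\prod_{j\in K}e^{-\beta r(x_j)}.
\]
So the $X_j$ are independent with respect to $\psi$. The distribution of $X_j$ is geometric if $a_j>0$ and exponential if $a_j=0$. In both cases, comparison with \eqref{factors} gives $\psi(\chi(X_j))=\Phi_{\beta,j}(\chi)$.

Let $p\in P$ and $x\in H_j^+$. Since the order is coordinatewise, $(x-[p])^+=(x-\pi_j[p])^+$. So Lemma~\ref{proj} gives $Q(x)V_p=V_pQ((x-\pi_j[p])^+)$. This says that
\begin{equation}\label{shift}
f(X_j)V_p=V_p\,f(X_j+\pi_j[p])
\end{equation}
when $f$ is the indicator function of $[x,\infty)$. A monotone class argument gives \eqref{shift} for all bounded Borel $f$.

For $\chi\in\EE_\beta$ and finite $K\subset J$, consider the unitary $f_{\chi,K}=\prod_{j\in K}\chi(X_j)$. Independence gives $\psi(f_{\chi,K})=\prod_{j\in K}\Phi_{\beta,j}(\chi)\ne0$. Let $\zeta_K\in\T$ be the phase of this number. For $K\subset K'$ we have
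\[
\big\|\overline{\zeta_{K'}}f_{\chi,K'}-\overline{\zeta_K}f_{\chi,K}\big\|_2^2
=2-2\prod_{j\in K'\setminus K}\big(1+\delta_{\beta,j}(\chi)^2\big)^{-1/2}.
\]
By \eqref{Ebeta}, the net $\overline{\zeta_K}f_{\chi,K}$ is Cauchy. The scalars $\zeta_K$ converge along $\UU$, so $f_{\chi,K}$ converges strongly along $\UU$. Since $M_0$ is commutative, the limit $f_\chi$ is unitary. It is multiplicative in $\chi$ because each $f_{\chi,K}$ is, and $\psi(f_\chi)=\Phi_\beta(\chi)$.

Finally, \eqref{shift} gives
\[
f_{\chi,K}V_p=\chi\Big(\sum_{j\in K}\pi_j[p]\Big)V_pf_{\chi,K}.
\]
The scalar converges to $\chi(p)$, by Lemma~\ref{atoms}(b) and because $\chi$ is continuous and trivial on $\Lc$. Thus $f_\chi V_pf_\chi^*=\chi(p)V_p$ for $p\in P$. Since $V_{p-q}$ is a multiple of $V_q^*V_p$, the same holds for all elements of $G$.
\end{proof}

\section{The parametrisation of the equilibrium states}\label{sec:param}

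We now use the unitaries $f_\chi$ to move the $V_h$ into the centre of $M$.

\begin{prop}\label{centre}
The formula $C_h=\overline{c(h)}\,f_{\omega_h}^*V_h$ defines a unitary representation of $Z_\beta$ in the centre of $M$, and
\begin{equation}\label{factorise}
\psi(fC)=\psi(f)\psi(C)\qquad\text{for $f\in M_0$ and central $C\in M$.}
\end{equation}
If $\mu\in\Prob(\widehat{Z_\beta})$ is the measure with $\widehat\mu(h)=\psi(C_h)$, then $\psi$ is given by \eqref{formula}.
\end{prop}

\begin{proof}
The unitaries $V_h$ and $f_{\omega_h}$ have the same eigenvalue, so $C_h$ is central. Since $V_h$ commutes with $M_0$, \eqref{Vh} and the choice of $c$ give $C_hC_k=C_{h+k}$. Thus $\mu$ exists by Bochner's theorem. A central element is an eigenoperator with trivial eigenvalue, so \eqref{eig} gives \eqref{factorise} for $f=Q_p$ with $p\in P$. By continuity it holds for every $Q(x)$, and these span a strongly dense $*$-subalgebra of $M_0$. So \eqref{factorise} holds in general.

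If $h\notin G_0$, then $\psi(Q_FV_h)=0$ by Lemma~\ref{vanish}. If $h\in G_0\setminus Z_\beta$, then $\psi(V_h)=0$ by Theorem~\ref{solve}(a), and so $\psi(Q_FV_h)=0$ by the observation following \eqref{eig}. If $h\in Z_\beta$, then $V_h=c(h)f_{\omega_h}C_h$. Applying \eqref{factorise}, and then \eqref{eigL} with $y=f_{\omega_h}$, gives
\[
\psi(Q_FV_h)=c(h)\,\psi(Q(s_F)f_{\omega_h})\,\psi(C_h)
=c(h)\,e^{-\beta r(s_F)}\omega_h(s_F)\,\Phi_\beta(\omega_h)\,\widehat\mu(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{centre}, every KMS$_\beta$ state $\psi$ satisfies \eqref{formula} for some measure $\mu_\psi$, and
\[
\widehat{\mu_\psi}(h)=\frac{\psi(V_h)}{c(h)\Phi_\beta(\omega_h)}\qquad\text{for }h\in Z_\beta.
\]
The denominator is nonzero and independent of $\psi$, so $\psi\mapsto\mu_\psi$ is affine and weak* continuous. It is injective because the $Q_FV_h$ span a dense subspace of $B$. The KMS$_\beta$ simplex is compact, so this map is a homeomorphism onto a closed set. It remains to show that its range is dense.

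Let $\phi$ be the state in Proposition~\ref{exist} for $L'=L$, and form $M$ and the $C_h$ for $\phi$. Since $\phi(V_h)=0$ for $h\ne0$, the measure $\mu_\phi$ is Haar measure $d\xi$. Take a trigonometric polynomial $b(\xi)=\sum_hb_h\xi(h)$ on $\widehat{Z_\beta}$ with $\int|b|^2\,d\xi=1$, and put $C=\sum_hb_hC_h$. Then $C$ is central and $\phi(C^*C)=1$, so $\psi=\phi(C^*C\,\cdot\,)$ restricts to a KMS$_\beta$ state of $B$. For $h\in Z_\beta$, \eqref{factorise} gives
\[
\psi(V_h)=c(h)\,\phi(f_{\omega_h})\,\phi(C^*CC_h)=c(h)\Phi_\beta(\omega_h)\int\xi(h)|b(\xi)|^2\,d\xi.
\]
Thus $d\mu_\psi=|b|^2\,d\xi$. Haar measure has full support, so these measures are weak* dense in $\Prob(\widehat{Z_\beta})$, as required.

Finally, \eqref{formula} shows that composing $\psi_\mu$ with $\gamma_\chi$ translates $\mu$ by $\chi|_{Z_\beta}$. Every character of $Z_\beta$ extends to $G$, and the remaining assertions follow.
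\end{proof}

\begin{remark}\label{face}
Suppose that, instead of approximate joins, $P$ has the \emph{interpolation property}: whenever $F,F'$ are nonempty finite sets with $F'\subset F^\uparrow$, some $u\in F^\uparrow$ lies below every element of $F'$. This holds for all the monoids in Example~\ref{limits}, because it holds at each finite stage. Then $F^\uparrow$ is directed downwards, so its image is a Cauchy net in $L$. The limit of this net is $\bigvee_{g\in F}[g]$, because every upper bound of $[F]$ lies in the closure of $[F^\uparrow]$. The rest of the proof of Lemma~\ref{lattice} then shows that $L$ is a lattice with $\|x\|=r(|x|)$.

Directedness also implies that if $F^\uparrow\subset\bigcup_{g\in F'}(g+P)$, then $F^\uparrow\subset g+P$ for a single $g\in F'$. Otherwise we could choose $u_g\in F^\uparrow\setminus(g+P)$ for each $g\in F'$, and an element of $F^\uparrow$ below all the $u_g$ would lie outside the union. So \eqref{cover} holds for $L$.

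The only other use of approximate joins was to prove \eqref{diagonal}. Every KMS$_\beta$ state still satisfies $\psi(Q_F)\ge e^{-\beta r(s_F)}$, so those satisfying \eqref{diagonal} form a closed face. The states $\phi(C^*C\,\cdot\,)$ lie in this face by \eqref{factorise}. Our proof therefore shows that \eqref{formula} defines an affine homeomorphism of $\Prob(\widehat{Z_\beta})$ onto this face.
\end{remark}

\section{Phase transitions}\label{sec:phase}

If the $a_j$ are bounded, then \eqref{factors} shows that $Z_\beta$ is independent of $\beta$. This is the case when $G/G_0$ has finite rank, because the functionals $r\circ\pi_j$ are then linearly independent elements of a finite-dimensional space. To see what can happen otherwise, take a countable set $J$, an abelian group $\Gamma$, characters $z_j\in\widehat\Gamma$, and numbers $a_j$ with $\inf_ja_j>0$. Put
\begin{equation}\label{product}
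P=\Big(\bigoplus_{j\in J}\NN\Big)\times\Gamma,\quad
\sigma\big((p,h),(p',h')\big)=\prod_jz_j(h)^{p'_j},\quad r(p,h)=\sum_ja_jp_j.
\end{equation}
Then $P$ is lattice-ordered, $G_0=\Gamma$, and $L=\bigoplus_j\ZZ$ is discrete. For fixed $\beta$, the numbers $\sinh^2(\beta a_j/2)$ and $e^{\beta a_j}$ are comparable uniformly in $j$. Hence
\begin{equation}\label{dirichlet}
Z_\beta=\Big\{h\in\Gamma:\sum_je^{-\beta a_j}|1-z_j(h)|^2<\infty\Big\}.
\end{equation}

\begin{example}\label{primes}
Let $J$ be the set of primes $\ell$, and take $a_\ell=\log\ell$ as in the Bost--Connes system \cite{BC}. Let $\Gamma=\ZZ$ and $z_\ell(n)=\exp(in\ell^{-s})$ with $0<s<1/2$. For $n\ne0$, the series in \eqref{dirichlet} behaves like $\sum_\ell\ell^{-\beta-2s}$. So there is one KMS$_\beta$ state for $\beta\le1-2s$, and a circle of extremal ones for $\beta>1-2s$. The transition takes place inside the region $\beta\le1$ where the partition function $\zeta(\beta)$ diverges. For $1-2s<\beta\le1-s$ and $n\ne0$, the arguments of the Euler factors are not summable, which explains our use of $\UU$.
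\end{example}

\begin{thm}\label{phase}
Let $\Gamma$ be a countable abelian group, and let $\{\Gamma_\beta:\beta>0\}$ be a family of subgroups. There is a system of the form \eqref{product} with $Z_\beta=\Gamma_\beta$ for all $\beta>0$ if and only if the family is increasing.
\end{thm}

\begin{proof}
We know that the $Z_\beta$ increase. Conversely, suppose that the $\Gamma_\beta$ do. For $h\in\Gamma$, the set $I_h=\{\beta:h\in\Gamma_\beta\}$ is empty or a half-line. Let $\{t_1,t_2,\dots\}$ consist of the positive rationals and those numbers $\inf I_h$ which lie in $(0,\infty)$. It suffices to arrange that $Z_{t_i}=\Gamma_{t_i}$ for all $i$. For then $\{\beta:h\in Z_\beta\}$ has the same infimum as $I_h$, and contains it exactly when $I_h$ does.

If $\Gamma_{t_i}=\Gamma$ for all $i$, we can take all the $z_j$ to be trivial. Otherwise, let $(h_n,\beta_n)$ be a sequence which lists, infinitely often, every pair $(h,t_i)$ with $h\notin\Gamma_{t_i}$. Choose $w_n\in\widehat\Gamma$ which is trivial on $\Gamma_{\beta_n}$ and satisfies $w_n(h_n)\ne1$. Replacing $w_n$ by a power, we may assume that $|1-w_n(h_n)|\ge1$. Choose $b_n\ge1$ so large that
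\[
e^{-(t_i-\beta_n)b_n}\le2^{-n}\qquad\text{whenever $i\le n$ and $t_i>\beta_n$.}
\]
Let $J$ be a disjoint union of sets $J_n$ of size $\lceil e^{\beta_nb_n}\rceil$, and put $a_j=b_n$ and $z_j=w_n$ for $j\in J_n$. At $\beta=t_i$, the series in \eqref{dirichlet} is
\[
\sum_n\lceil e^{\beta_nb_n}\rceil\,e^{-t_ib_n}\,|1-w_n(h)|^2.
\]
If $h\notin\Gamma_{t_i}$, then infinitely many terms are at least $1$. If $h\in\Gamma_{t_i}$, then the terms with $\beta_n\ge t_i$ vanish, and the other terms with $n\ge i$ are at most $8\cdot2^{-n}$. Thus $Z_{t_i}=\Gamma_{t_i}$.
\end{proof}

Flows whose KMS simplices are pairwise non-isomorphic were constructed by Thomsen \cite{Th}. We now find this behaviour among Toeplitz noncommutative solenoids.

\begin{cor}
There is a direct limit of Toeplitz noncommutative tori with $d_m=1$ for all $m$ whose KMS$_\beta$ simplices, for $\beta>0$, are pairwise not affinely homeomorphic.
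\end{cor}

\begin{proof}
Choose a bijection $\ell\mapsto q_\ell$ from the primes to the positive rationals. Let $\Gamma_\beta\subset\Gamma=\QQ$ be generated by $1$ and the $1/\ell$ with $q_\ell<\beta$. Since $\QQ$ is a direct limit of copies of $\ZZ$, Remark~\ref{universal} shows that the system given by Theorem~\ref{phase} is a direct limit of the required kind.

The extreme boundary of its KMS$_\beta$ simplex is $\widehat{\Gamma_\beta}$, whose first \v Cech cohomology group is $\Gamma_\beta$. An isomorphism between nonzero subgroups of $\QQ$ is multiplication by a rational number, and changes the $\ell$-adic valuations for only finitely many $\ell$. For $\beta<\beta'$ there are infinitely many $\ell$ with $\beta\le q_\ell<\beta'$. Hence $\Gamma_\beta\not\cong\Gamma_{\beta'}$.
\end{proof}

Theorem~\ref{solve} also determines Connes' invariant $T(M)$, the set of times at which the modular automorphisms are inner. We use the fact that a factor with separable predual is semifinite if and only if $T(M)=\RR$ \cite[\S1.3]{Co}.

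\begin{thm}\label{types}
Suppose that $G$ is countable, and let $M$ be the factor generated by an extremal KMS$_\beta$ state $\psi$. Then
\[
T(M)=\{t\in\RR:e^{i\beta tr}\omega_h\in\EE_\beta\text{ for some }h\in G_0\}.
\]
If $\Lc=\{0\}$ and $\sum_je^{-\beta a_j}<\infty$, then $M$ is semifinite. Otherwise $M$ is of type~III.
\end{thm}

\begin{proof}
The modular automorphism at time $t$ multiplies $V_g$ by $e^{-i\beta tr(g)}$. If it is implemented by a unitary $w$, then $w^*$ is an eigenoperator with eigenvalue $e^{i\beta tr}$. Since $\psi$ is faithful, $\psi(w^*Q_FV_h)\ne0$ for some $F$ and $h$, and Lemma~\ref{vanish} gives $h\in G_0$. So $w^*V_h$ is an eigenoperator with eigenvalue $e^{i\beta tr}\omega_h$, and it has nonzero expectation by the observation following \eqref{eig}. Theorem~\ref{solve}(a) puts this eigenvalue in $\EE_\beta$. Conversely, if $\chi=e^{i\beta tr}\omega_h\in\EE_\beta$, then $V_hf_\chi^*$ implements the modular automorphism. This proves the formula.

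It follows that $T_0=\{t:e^{i\beta tr}\in\EE_\beta\}$ is a subgroup of countable index in $T(M)$. If $\Lc\ne\{0\}$, then $r$ takes arbitrarily small nonzero values on $\Lc$, so $T_0=\{0\}$ and $M$ is of type III. Now suppose that $\Lc=\{0\}$. Then $T_0$ is the Borel set on which $\sum_j\rho(t,a_j)<\infty$, where
\[
\rho(t,a)=\frac{\sin^2(\beta ta/2)}{\sinh^2(\beta a/2)}\quad\text{for }a>0,\qquad\rho(t,0)=t^2.
\]
If $\sum_je^{-\beta a_j}<\infty$, then only finitely many $a_j$ are less than $1$, and $T_0=\RR$.

Conversely, if $T(M)=\RR$, then $T_0$ has positive measure. So the series is uniformly bounded on some bounded set $A$ of measure $|A|>0$. The function $a\mapsto e^{\beta a}\int_A\rho(t,a)\,dt$ is continuous and strictly positive on $[0,\infty)$, and it tends to $2|A|$ at infinity by the Riemann--Lebesgue lemma. It is therefore bounded below by a positive constant. Integrating the series over $A$ gives $\sum_je^{-\beta a_j}<\infty$.
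\end{proof}

Thus the extremal states in \cite{AHRS} are semifinite, whereas those in Example~\ref{primes} are of type III for $\beta\le1$.

\section{Solenoids built from positive matrices}\label{sec:sharp}

We now drop the assumption of approximate joins, and consider matrices $D_m\in M_{k_{m+1},k_m}(\NN)$ with strictly positive entries. Their direct limit $(\Lambda,\Lambda_+)$ is a simple dimension group, which need not be lattice-ordered. We exclude the lattice-ordered case $\Lambda\cong\ZZ$. We take $G=\Lambda\times\Gamma$ and $P=\Lambda_+\times\Gamma$, for any abelian group $\Gamma$ and any cocycle $\sigma$ on $G$. The factor $\Gamma$ does not affect the order and is annihilated by $r$, so we suppress it in order-theoretic arguments.

Let $S$ be the space of positive homomorphisms $\Lambda\to\RR$ which take the value $1$ on a fixed nonzero element of $\Lambda_+$. After scaling, every nonzero $r$ belongs to $S$. Each $g\in\Lambda$ defines an element $\widehat g$ of the space $\Aff(S)$ of continuous affine functions. We use the following facts from \cite{EHS} and \cite[Chapter~14]{Go}: $S$ is a metrisable Choquet simplex, the functions $\widehat g$ are uniformly dense in $\Aff(S)$, and $g\in\Lambda_+$ whenever $\widehat g$ is strictly positive. Moreover, every metrisable Choquet simplex arises in this way.

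Write $\partial S$ for the extreme boundary of $S$, and $Y$ for its closure. An element of $\Aff(S)$ attains its minimum on $\partial S$, so $g\in\Lambda_+$ whenever $\widehat g>0$ on $Y$.

\begin{thm}\label{bauer}
For $r\in S$ and $\beta>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The monoid $P$ has approximate joins for $r$.
\item[(b)] The gauge action is transitive on the extremal KMS$_\beta$ states.
\item[(c)] Exactly one probability measure on $Y$ has barycentre $r$.
\end{enumerate}
These conditions hold for every $r\in S$ if and only if $\partial S$ is closed. In particular, they hold for every $r$ if the sizes $k_m$ are bounded.
\end{thm}

\begin{proof}
For $s\in S$ and real $f\in C(Y)$ we have
\begin{equation}\label{HB}
\inf\{s(u):u\in\Lambda,\ \widehat u>f\text{ on }Y\}
=\max\Big\{\int f\,d\lambda:\lambda\in\Prob(Y)\text{ has barycentre }s\Big\}.
\end{equation}
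Indeed, by density the left side equals $\inf\{a(s):a\in\Aff(S),\ a\ge f\text{ on }Y\}$. This is sublinear in $f$, and the linear functionals it dominates are the probability measures with barycentre $s$. So \eqref{HB} follows from the Hahn--Banach theorem.

Suppose that (c) holds. Take a nonempty finite $F\subset\Lambda$, and put $f=\max_{g\in F}\widehat g$. Applying \eqref{HB} to $f$ and $-f$ gives $u,v\in\Lambda$ with $\widehat v<f<\widehat u$ on $Y$ and $r(u-v)<\epsilon$. Then $u\in F^\uparrow$. Every $w\in F^\uparrow$ satisfies $\widehat w\ge f>\widehat v$ on $Y$, and hence $w\ge v$. This proves (a). Theorem~\ref{main} shows that (a) implies (b).

Suppose that (b) holds. Then all the extremal KMS$_\beta$ states agree on $B_0$, and hence so do all the KMS$_\beta$ states. Let $\lambda\in\Prob(Y)$ have barycentre $r$. We apply Proposition~\ref{exist} with $L'=C(Y,\RR)$, $\iota(g)=\widehat g|_Y$ and $r'=\int\cdot\,d\lambda$. To check \eqref{cover}, suppose that $0\in F$ and $F^\uparrow\subset\bigcup_{g\in F'}(g+P)$. As in Remark~\ref{face}, $F^\uparrow\subset g+P$ for one $g\in F'$. The only probability measure with barycentre $s\in\partial S$ is the point mass, so \eqref{HB} gives $s(g)\le s'_F(s)$ for such $s$. By continuity $\widehat g\le s'_F$ on $Y$, as required. We obtain a KMS$_\beta$ state $\phi_\lambda$ with
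\[
\phi_\lambda(Q_F)=\exp\Big(-\beta\int_Ys'_F\,d\lambda\Big).
\]
Thus the integrals $\int s'_F\,d\lambda$ do not depend on the choice of $\lambda$. The functions $s'_F$ are closed under sums and maxima. So their differences form a sublattice of $C(Y,\RR)$, and it contains every $\widehat g|_Y$. This sublattice is dense by the lattice form of the Stone--Weierstrass theorem. Hence $\lambda$ is unique, which is (c).

Every $r\in S$ is the barycentre of a unique probability measure concentrated on $\partial S$. So (c) always holds if $Y=\partial S$. If instead $r\in Y\setminus\partial S$, then the point mass at $r$ is a second representing measure, and (c) fails. Finally, if the $k_m$ are bounded, then $\Lambda$ has finite rank, so $S$ is finite-dimensional and $\partial S$ is finite.
\end{proof}

\begin{remark}
Suppose that (c) holds, and let $\lambda$ be the representing measure. The proof of (a), together with Lemma~\ref{lattice}, shows that $r(s_F)=\int s'_F\,d\lambda$. So $\|g\|=\int|\widehat g|\,d\lambda$. The closure of $\Lambda$ in $L^1(Y,\lambda)$ contains the $s'_F$, and hence $L=L^1(Y,\lambda)$. The atoms of $L$ correspond to the atoms $y$ of $\lambda$, and all are isomorphic to $\RR$. Therefore $\EE_\beta$ consists of the characters
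\[
g\longmapsto\exp\Big(i\sum_yt_y\,\lambda(\{y\})\,\widehat g(y)\Big)\qquad\text{with}\quad\sum_yt_y^2<\infty.
\]
So for positive matrices satisfying (c), the group $Z_\beta$ is the same for every $\beta>0$, and the factors in the Euler product are $\beta/(\beta-it_y)$.
\end{remark}

\end{document}
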